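\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\Out}{Out}
\let\leq\leqslant
\let\geq\geqslant

\title{The Caro-Wei constant of a graph class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

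\begin{abstract}
The bound of Caro and Wei gives every graph an independent set on $\sum_v \frac{1}{d(v)+1}$ vertices. Joret and Petit (2024) studied bounds of this form for induced subgraphs of treewidth $1$, pathwidth $1$, and treedepth $2$.

We find the asymptotically best bound for every hereditary class that is closed under disjoint union and fragmentable. This covers all proper minor-closed classes that are closed under disjoint union. A vertex of large degree $d$ contributes about $a/d$, where $a$ is given by an explicit formula in terms of the trees whose line graph lies in the class. Line graphs of bipartite graphs with large girth are always asymptotically extremal. For instance, $a=\min\{k+1,4\}$ for treewidth or pathwidth at most $k$, $a=\min\{k,(1+\sqrt{1-2^{1-k}})^2\}$ for treedepth at most $k$, and $a=\min\{k,\frac{4k}{k+1}\}$ for components of order at most $k$.
\end{abstract}

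\maketitle

\section{Introduction}

We consider only finite simple graphs, and write $d(v)$ for the degree of a vertex $v$. For a class of graphs $\CC$, let $\alpha_\CC(G)$ be the largest order of an induced subgraph of $G$ that lies in $\CC$. Following Joret and Petit~\cite{JP}, we call $f:\mathbb N\to[0,1]$ a \emph{lower bound} for $\alpha_\CC$ if
\[
\alpha_\CC(G)\geq\sum_{v\in V(G)}f(d(v))\qquad\text{for every graph $G$.}
\]
The two classical examples are the following.

\begin{theorem}[Caro~\cite{Caro} and Wei~\cite{Wei}]
The function $d\mapsto\frac1{d+1}$ is a lower bound for the independence number.
\end{theorem}

\begin{theorem}[Alon, Kahn, and Seymour~\cite{AKS}]\label{thm:AKS}
If $\CC$ is the class of $k$-degenerate graphs, then $d\mapsto\min\{1,\frac{k+1}{d+1}\}$ is a lower bound for $\alpha_\CC$.
\end{theorem}

Complete graphs show that neither function can be increased. For $k=1$, Theorem~\ref{thm:AKS} produces an induced forest, and Joret and Petit~\cite{JP} investigated how much structure can be imposed on it. They described all lower bounds for linear forests, for forests of caterpillars of bounded degree, and for forests of stars. They also showed that forests of caterpillars admit the same bound as arbitrary forests. As they point out, these results deal with the first nontrivial values of treewidth, pathwidth, and treedepth. In each case, there is a lower bound equal to $\frac2{d+1}$ for all large $d$.

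Much less is known for richer classes. Edwards and Farr~\cite{EF1,EF2} found induced subgraphs of treewidth at most $2$ on a fraction $\frac3{d+1}$ of the vertices, when the maximum or average degree is $d\geq4$. Caro and Hansberg~\cite{CH} found induced subgraphs of maximum degree $k$ on a fraction $\frac{k+1}{\lceil d\rceil+k+1}$ of the vertices, where $d$ is the average degree. For subgraphs with components of bounded order, a colouring theorem of Haxell, Szab\'o, and Tardos~\cite{HST} gives a fraction slightly above $3/d$ when the maximum degree $d$ is large. In the other direction, line graphs of regular graphs with large girth show that one cannot exceed $\frac4{d+2}$, however large the bound on the components is (Alon, Ding, Oporowski, and Vertigan~\cite{ADOV}; Haxell, Pikhurko, and Thomason~\cite{HPT}). So complete graphs are not the only obstruction, and one is led to ask:
\begin{center}
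\emph{For a given class $\CC$, how large can a lower bound for $\alpha_\CC$ be at large degrees,\\ and which graphs prevent it from being larger?}
\end{center}
To measure this, define the \emph{Caro-Wei constant} of $\CC$ as
\[
\cw(\CC)\coloneqq\sup\Bigl\{\liminf_{d\to\infty}\,d\cdot f(d)\ :\ f\text{ is a lower bound for }\alpha_\CC\Bigr\}.
\]
We start with the answer for the three width parameters and for the order of the components.

\begin{theorem}\label{thm:values}
For every integer $k\geq1$, the Caro-Wei constant of the class of graphs
\begin{enumerate}[\rm(i)]
\item with all components of order at most $k$ is $\min\bigl\{k,\frac{4k}{k+1}\bigr\}$;
\item of treewidth at most $k$ is $\min\{k+1,4\}$, and the same holds for pathwidth;
\item of treedepth at most $k$ is $\min\bigl\{k,\bigl(1+\sqrt{1-2^{1-k}}\bigr)^2\bigr\}$.
\end{enumerate}
The value in {\rm(i)} does not change if every component is required to be complete.
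\end{theorem}

For treedepth, the sequence of constants begins $1,\,2,\,3,\,\frac{15}{8}+\sqrt{7/2}\approx3.746$. From the fourth term on it is irrational, and it lies strictly below the upper bounds given by complete graphs and by line graphs of regular graphs.

All these values come from one formula. Call a class \emph{additive} if it contains $K_1$ and is closed under disjoint union, and \emph{hereditary} if it is closed under induced subgraphs. A class is \emph{fragmentable}~\cite{EM} if for every $\eta>0$ there is $c$ such that every graph $H$ in the class can be broken into components of order at most $c$ by deleting at most $\eta|V(H)|$ vertices. Every proper minor-closed class is fragmentable, by the separator theorem of Alon, Seymour, and Thomas~\cite{AST} and an argument of Lipton and Tarjan~\cite{LT}.

Every tree $T$ in this paper has at least one edge and comes with an ordered bipartition $(V_1,V_2)$. We call its vertices \emph{nodes} and denote its line graph by $L(T)$. For $x\in[0,1]$, let
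\[
\cost_x(T)\coloneqq\frac{|V_1|\,x^2+|V_2|\,(1-x)^2}{|E(T)|}.
\]
For an additive hereditary class $\CC$, let
\[
\lambda(\CC)\coloneqq\sup_{x\in[0,1]}\ \inf_{T:\,L(T)\in\CC}\cost_x(T)
\qquad\text{and}\qquad a(\CC)\coloneqq\frac1{\lambda(\CC)}.
\]
We have $\frac14\leq\lambda(\CC)\leq1$, since $\cost_{1/2}(T)>\frac14$ for all $T$ and $\cost_x(K_2)\leq1$ for all $x$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\CC$ be an additive hereditary class.
\begin{enumerate}[\rm(i)]
\item For every $\eps>0$ there is $K$ such that every graph $G$ satisfies
\[
\alpha_\CC(G)\geq\sum_{v\in V(G)}\frac{a(\CC)-\eps}{d(v)+K}.
\]
\item If $\CC$ is fragmentable, then every lower bound $f$ for $\alpha_\CC$ satisfies $f(d)\leq a(\CC)/d$ for all $d\geq1$. This is witnessed by line graphs of biregular bipartite graphs with large girth.
\end{enumerate}
In particular, $\cw(\CC)=a(\CC)$ whenever $\CC$ is fragmentable.
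\end{theorem}

Thus a single one-parameter family of examples is asymptotically extremal for all these classes, and the constant depends only on which line graphs of trees the class contains. The parameter $x$ describes how the degree is shared between the two sides of the bipartite graph. The value $x=1$ gives complete graphs, and $x=\frac12$ gives examples like those of~\cite{ADOV,HPT}. Since the witnesses are regular, convexity shows that $a(\CC)$ is also the optimal constant for bounds in terms of average or maximum degree.

Fragmentability cannot be dropped from (ii), as Theorem~\ref{thm:AKS} shows for $k\geq4$. We also stress that Theorem~\ref{thm:main} is asymptotic. Our $K$ is very large, and unlike~\cite{JP} we do not describe the best lower bounds at small degrees.

The proof of (i) is an induction that selects a small set $B$ and deletes its closed neighborhood, as in Shearer's work~\cite{Shearer}. Progress is measured by a regularized form of the quadratic program of Motzkin and Straus~\cite{MS}. The idea of running such an induction at a maximizer of a potential on vertex weights is borrowed from recent work on locally sparse graphs, by Martinsson and Steiner~\cite{MaSt}, Davies~\cite{Davies}, and OpenAI~\cite{OAI}; see also~\cite{DDMNS}. Those arguments select one vertex at a time and exploit a shortage of triangles, whereas our graphs are arbitrary. The new ingredient is Lemma~\ref{lem:reweight}, which we call the \emph{Reweighting Lemma}. Roughly, it says that every graph with small weights contains a set $B$ that is no more expensive to select than a tree in the line graph of a bipartite graph. Its proof uses a form of the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}.

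Section~\ref{sec:values} derives Theorem~\ref{thm:values} from Theorem~\ref{thm:main}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the Reweighting Lemma, and Section~\ref{sec:lemma} proves that lemma.

\section{Treewidth, pathwidth, and treedepth}\label{sec:values}

\begin{proof}[Proof of Theorem~\ref{thm:values} assuming Theorem~\ref{thm:main}]
All the classes concerned are additive, hereditary, and fragmentable, so we only have to compute $\lambda=\lambda(\CC)$. By exchanging $V_1$ and $V_2$, we may restrict $x$ to $[\frac12,1]$. Note that $\cost_x(T)$ is convex in $x$.

Let $K_\omega$ be the largest complete graph in $\CC$. If $L(T)\in\CC$, then $T$ has maximum degree at most $\omega$, so $\cost_1(T)\geq1/\omega$. The star with $\omega$ edges and centre in $V_1$ has cost $x^2/\omega+(1-x)^2$, and on $[\frac12,1]$ this is largest at an endpoint. Hence
\begin{equation}\label{eq:star}
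\frac1\omega\leq\lambda\leq\max\Bigl\{\frac1\omega,\frac{\omega+1}{4\omega}\Bigr\}.
\end{equation}
So $a(\CC)=\omega$ if $\omega\leq3$, which settles (ii) for $k\leq2$ and (iii) for $k\leq3$. If $\omega\geq4$, we may use the star with four edges, whose cost equals $\frac14$ at $x=\frac35$ and at $x=1$. Its cost is therefore at most $\frac14$ on $[\frac35,1]$. Thus in (ii) and (iii) it remains to consider $x\in[\frac12,\frac35]$.

For (i), we have $\omega=k$. Every tree with at most $k$ edges has $\cost_{1/2}(T)\geq\frac{k+1}{4k}$, so the upper bound in~\eqref{eq:star} is attained. This argument applies equally if the components must be complete.

For (ii), let $k\geq3$. Take a path with $2m$ edges and both ends in $V_2$, and attach a new leaf to each of its $m$ nodes in $V_1$. The line graph of this tree is a chain of triangles joined by edges, and has pathwidth $2$. As $m\to\infty$, its cost tends to $\frac13(x^2+2(1-x)^2)$, which is at most $\frac14$ on $[\frac12,\frac35]$. Hence $\lambda=\frac14$.

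For (iii), let $k\geq4$, and put
\[
m\coloneqq2^{k-1}\qquad\text{and}\qquad x_0\coloneqq\frac{1}{1+\sqrt{1-1/m}}.
\]
Then $\frac12<x_0<\frac35$ and $m(1-x_0)^2=(m-1)x_0^2$. We must show that $\lambda=x_0^2$.

If $L(T)$ has treedepth at most $j$, then $|V_2|\leq2^{j-1}$. This is clear for $j=1$. For $j\geq2$, some edge splits $T$ into two parts, each of which is a single node or has a line graph of treedepth at most $j-1$, so the bound follows by induction. Therefore every tree with $L(T)\in\CC$ satisfies
\[
|V_1|x_0^2+|V_2|(1-x_0)^2=x_0^2\Bigl(|V_1|+|V_2|-\frac{|V_2|}m\Bigr)\geq x_0^2\,|E(T)|,
\]
with equality if $|V_2|=m$. Hence $\lambda\geq x_0^2$.

For $x\in[\frac12,x_0]$, use the path with $|V_1|=|V_2|=m$. Its line graph is a path on $2^k-1$ vertices, which has treedepth $k$. Its cost is increasing on this interval and equals $x_0^2$ at $x_0$.

For $x\in[x_0,\frac35]$, start from the star with two edges and centre in $V_1$. Then, $k-2$ times, take two copies of the current tree and join a $V_1$-node of one to a $V_2$-node of the other. Each step raises the treedepth of the line graph by at most one. The final tree has $|V_1|=m/2$ and $|V_2|=m$. Its cost is proportional to $x^2/2+(1-x)^2$, so it is decreasing for $x\leq\frac23$, and it equals $x_0^2$ at $x_0$. Hence $\lambda\leq x_0^2$.
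\end{proof}

\section{Fragmentable classes}\label{sec:main}

From now on, $\CC$ is a fixed additive hereditary class and $\lambda\coloneqq\lambda(\CC)$. We begin with the examples. They rely on the fact that for all $d_1,d_2\geq1$ there are bipartite graphs of arbitrarily large girth in which all degrees are $d_1$ on one side and $d_2$ on the other. See~\cite{FLSUW} for $d_1,d_2\geq2$; otherwise take a star.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Fix $d\geq1$, $x\in[0,1]$, and $\eta\in(0,1)$, and let $c$ be given by fragmentability. Put $d_1\coloneqq\lfloor xd\rfloor+1$ and $d_2\coloneqq d+2-d_1$, so that $d_1>xd$ and $d_2>(1-x)d$. Let $\Gamma$ be a bipartite graph with degrees $d_1,d_2$ and girth greater than $c$. If $\Gamma$ has $n$ edges, then its sides have sizes $n/d_1$ and $n/d_2$, and its line graph $G$ is $d$-regular of order $n$.

The graph $G$ has an induced subgraph in $\CC$ with at least $(1-\eta)\alpha_\CC(G)$ vertices whose components have order at most $c$. By the girth condition, these components are the line graphs of vertex-disjoint subtrees of $\Gamma$. Summing over these subtrees gives
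\[
(1-\eta)\,\alpha_\CC(G)\cdot\inf_{T:\,L(T)\in\CC}\cost_x(T)\leq\frac n{d_1}x^2+\frac n{d_2}(1-x)^2\leq\frac nd.
\]
Since $\alpha_\CC(G)\geq nf(d)$, letting $\eta\to0$ and taking the supremum over $x$ yields $\lambda f(d)\leq1/d$.
\end{proof}

We turn to part (i). We write $N(v)$ for the neighborhood of $v$, and $N[B]$ for the set $B$ together with all its neighbors. A \emph{weighted graph} is a graph $H$ with positive vertex weights $\mu(v)$ such that
\[
\mu(N(v))\leq1\qquad\text{for every }v\in V(H),
\]
where $\mu(X)\coloneqq\sum_{v\in X}\mu(v)$. For real functions $f,g$ on $V(H)$, let
\[
Q(f,g)\coloneqq\sum_{u\in V(H)}\ \sum_{v\in N(u)}\mu(u)\mu(v)f(u)g(v).
\]
We write $Q(f)\coloneqq Q(f,f)$, $e(X,Y)\coloneqq Q(\one_X,\one_Y)$, and $e(X)\coloneqq e(X,X)$. The form $Q$ is symmetric, and
\begin{equation}\label{eq:basic}
e(X)\leq\mu(X)^2,\qquad\qquad|Q(f,g)|\leq\max_v|g(v)|\cdot\sum_u\mu(u)|f(u)|.
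\end{equation}

\begin{lemma}[Reweighting Lemma]\label{lem:reweight}
For every $\eps>0$ there are $\rho>0$ and $M\geq1$ with the following property. If $(H,\mu)$ is a nonempty weighted graph in which all weights are at most $\rho$, then there are a nonempty set $B\subseteq V(H)$ and a function $h:V(H)\to[-1,\infty)$ such that
\begin{itemize}
\item $H[B]\in\CC$,
\item $h(v)=-1$ for all $v\in N[B]$,
\item $\sum_v\mu(v)h(v)^2\leq M$, and
\item $Q(h)\leq(\lambda+\eps)|B|$.
\end{itemize}
\end{lemma}

One should think of $h$ as replacing each weight $\mu(v)$ by $\mu(v)(1+h(v))$, which erases $N[B]$ at a price of $Q(h)$. Suppose for instance that $H$ is the line graph of a bipartite graph with large girth, and that the cliques from its two sides have weights $x$ and $1-x$. If $B$ is the edge set of a subtree $T$ and $h=-\one_{N[B]}$, then $Q(h)$ is about $|B|\cost_x(T)$. In general we will also need positive values of $h$, to make up for some of the erased weight.

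\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)} assuming Lemma~\ref{lem:reweight}]
Let $\eps\in(0,1)$, and let $\rho,M$ be given by the lemma. Put $\tau\coloneqq\eps/(2M)$ and $K\coloneqq e^{1/\tau}/\rho$, and define
\[
\varphi(t)\coloneqq\tau\int_0^t\ln(1+Ks)\,ds\qquad(t\geq0).
\]
For a graph $G$ and $p:V(G)\to[0,\infty)$, let
\[
F_G(p)\coloneqq2\sum_v\bigl(p(v)-\varphi(p(v))\bigr)-\sum_u\sum_{v\in N(u)}p(u)p(v).
\]
Since $t-\varphi(t)\to-\infty$, the function $F_G$ attains a maximum, which we denote by $F^*(G)$. We prove by induction on $|V(G)|$ that
\begin{equation}\label{eq:induction}
(\lambda+2\eps)\,\alpha_\CC(G)\geq F^*(G).
\end{equation}

Let $\mu$ be a maximizer and let $H$ be the subgraph induced by its support. We may assume that $H$ is nonempty, as otherwise $F^*(G)=0$. The partial derivatives of $F_G$ at $\mu$ vanish on $V(H)$, that is,
\begin{equation}\label{eq:stationary}
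\mu(N(v))+\tau\ln(1+K\mu(v))=1\qquad\text{for all }v\in V(H).
\end{equation}
Hence $(H,\mu)$ is a weighted graph with all weights at most $\rho$. Let $B$ and $h$ be given by Lemma~\ref{lem:reweight}. Let $\mu'\coloneqq\mu(1+h)$ on $V(H)$, and $\mu'\coloneqq0$ elsewhere. Then $\mu'$ is nonnegative and vanishes on the closed neighborhood of $B$ in $G$.

For $t>0$ and $s>-1$, the difference $\varphi'(t(1+s))-\varphi'(t)=\tau\ln\bigl(1+\frac{Kt}{1+Kt}s\bigr)$ lies between $0$ and $\tau\ln(1+s)$. Thus, for $y\geq-1$,
\[
\varphi(t(1+y))-\varphi(t)-\varphi'(t)\,ty\leq\tau t\int_0^y\ln(1+s)\,ds\leq\tau ty^2.
\]
Now expand $F_G(\mu')$ around $\mu$. The linear terms cancel by~\eqref{eq:stationary}, and we obtain
\[
F_G(\mu')\geq F_G(\mu)-Q(h)-2\tau\sum_{v\in V(H)}\mu(v)h(v)^2\geq F^*(G)-(\lambda+2\eps)|B|.
\]
Let $G'\coloneqq G-N_G[B]$. Then $F^*(G')\geq F_G(\mu')$. Since $\CC$ is additive, $\alpha_\CC(G)\geq|B|+\alpha_\CC(G')$. So~\eqref{eq:induction} follows from the inductive hypothesis for $G'$.

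Finally, take $p(v)\coloneqq1/(d(v)+K)$. Then $\varphi(p(v))\leq\tau p(v)$, and
\[
\sum_u\sum_{v\in N(u)}p(u)p(v)\leq\sum_vd(v)p(v)^2\leq\sum_vp(v).
\]
Hence $F^*(G)\geq(1-2\tau)\sum_vp(v)$, and~\eqref{eq:induction} gives
\[
\alpha_\CC(G)\geq\frac{1-\eps}{\lambda+2\eps}\sum_{v\in V(G)}\frac1{d(v)+K}.
\]
As $\eps$ is arbitrary, this proves the result.
\end{proof}

\section{Proof of the Reweighting Lemma}\label{sec:lemma}

We first need a tool for erasing, inside a set of bounded weight, the neighborhoods of several vertices for the price of one. Fix an integer $r\geq2$ and $\eps\in(0,1)$, and let $\Lambda\coloneqq(10/\eps)^r$. Let $R$ be a set of vertices in a weighted graph $(H,\mu)$. A tuple $(b_1,\dots,b_r)$ of vertices is \emph{cheap for $R$} if there is a function $h:V(H)\to[-1,\Lambda]$ that vanishes outside $R$ and satisfies, for every $i$,
\[
h=-1\ \text{ on }R\cap N(b_i)\qquad\text{and}\qquad Q(h)\leq\mu(R\cap N(b_i))^2+\eps.
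\]
The weight of a tuple is the product of the weights of its entries.

\begin{lemma}\label{lem:cheap}
For all $r\geq2$ and $\eps,\zeta,\theta\in(0,1)$ there is $\beta\in(0,1)$ such that the following holds. Let $R$ and $S$ be vertex sets in a weighted graph, with $\mu(R)\leq1/\theta$ and $\mu(S)\leq1$. Then there is a family $\cP$ of disjoint subsets of $S$, covering all of $S$ except for weight at most $\zeta$, such that for each $P\in\cP$
\begin{itemize}
\item $\mu(P)\geq\beta$, and
\item the tuples in $P^r$ that are not cheap for $R$ have total weight at most $\zeta\mu(P)^r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta\coloneqq\eps/10$, and let $\sigma>0$ be small enough in terms of $r,\eps,\zeta,\theta$. For a nonempty set $P\subseteq S$, consider a random $b\in P$ chosen proportionally to $\mu$. Let $X_v$ be the indicator of $v\in N(b)$, and let $g_P(v)\coloneqq\E X_v$. Call $P$ \emph{regular} if
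\[
\sum_{u,v\in R}\mu(u)\mu(v)\Cov(X_u,X_v)^2\leq\sigma.
\]

Start from the partition of $S$ according to the value of $\lfloor\mu(R\cap N(b))/\eta\rfloor$, and consider the quantity
\[
\sum_P\mu(P)\sum_{u\in R}\mu(u)g_P(u)^2\in[0,1/\theta],
\]
where $P$ ranges over the parts. If $P$ is not regular, then some $v\in R$ has $\sum_{u\in R}\mu(u)\Cov(X_u,X_v)^2>\sigma\theta$. Conditioning on $X_v$ raises the mean square of the expectation of $X_u$ by $\Cov(X_u,X_v)^2/\Var(X_v)\geq\Cov(X_u,X_v)^2$. So splitting $P$ according to adjacency to $v$ raises our quantity by more than $\sigma\theta\mu(P)$.

As long as the parts that are not regular have total weight more than $\zeta/2$, split all of them in this way. This stops after at most $2/(\zeta\sigma\theta^2)$ rounds, so the final number of parts is at most a constant $m=m(r,\eps,\zeta,\theta)$. Let $\beta\coloneqq\zeta/(2m)$, and let $\cP$ consist of the regular parts of weight at least $\beta$. These cover $S$ up to weight $\zeta$.

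Fix $P\in\cP$, write $g\coloneqq g_P$, and choose $b_1,\dots,b_r\in P$ independently. Let $D\coloneqq\{v\in R:g(v)>1-\eta\}$. Define
\[
f(v)\coloneqq\prod_{i=1}^r\frac{1-\one_{N(b_i)}(v)}{1-g(v)}-1\qquad\text{for }v\in R\setminus D,
\]
and $f(v)\coloneqq0$ otherwise. The function $h\coloneqq f-\one_D$ takes values in $[-1,\Lambda]$, vanishes outside $R$, and equals $-1$ on each set $R\cap N(b_i)$. Moreover,
\begin{equation}\label{eq:Qh}
Q(h)=e(D)+Q(f-2\cdot\one_D,f)\leq\mu(D)^2+\Lambda\sum_{u\in R}\mu(u)\Bigl|\sum_{v\in N(u)}\mu(v)f(v)\Bigr|.
\end{equation}
Put $x_i\coloneqq\mu(R\cap N(b_i))\leq1$. By the choice of the initial partition,
\[
(1-\eta)\mu(D)\leq\sum_{v\in R}\mu(v)g(v)\leq x_i+\eta.
\]
Hence $\mu(D)\leq x_i+3\eta$ and $\mu(D)^2\leq x_i^2+9\eta$.

For $v,v'\in R\setminus D$, we have $\E[f(v)f(v')]=z^r-1$, where
\[
z=1+\frac{\Cov(X_v,X_{v'})}{(1-g(v))(1-g(v'))}\in[0,1/\eta].
\]
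Thus $|\E[f(v)f(v')]|\leq r\eta^{-r-1}|\Cov(X_v,X_{v'})|$. By regularity and the Cauchy--Schwarz inequality, every vertex $u$ satisfies
\[
\E\Bigl(\sum_{v\in N(u)}\mu(v)f(v)\Bigr)^2\leq r\eta^{-r-1}\sqrt\sigma/\theta.
\]
So for small enough $\sigma$, the last term of~\eqref{eq:Qh} has expectation at most $\eta\zeta$. With probability at least $1-\zeta$ this term is at most $\eta$, and then the tuple is cheap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reweight}]
We prove the lemma with $18\eps$ in place of $\eps$, assuming that $1/\eps$ is an integer and $\eps\leq\frac1{10}$.

The plan is to treat a vertex $b$ of $H$ as an edge of a bipartite graph. The two ends of this edge are neighbors $w_1,w_2$ of $b$, which mark the two largest dense parts of $N(b)$. The argument has three stages:
\begin{itemize}
\item Claims~\ref{cl:spread}--\ref{cl:type} find many triples $(b,w_1,w_2)$ that are no worse than an edge joining cliques of weights $x$ and $1-x$, for one common value of $x$.
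\item Claims~\ref{cl:clean} and~\ref{cl:embed} arrange such triples along a tree of small cost, so that different parts of the tree hardly interact.
\item The function $h$ is then assembled from one function for each node and each edge of the tree.
\end{itemize}

\textbf{Constants.} For each $x\in\{0,\eps,2\eps,\dots,1\}$, fix a tree $T_x$ with $L(T_x)\in\CC$ and $\cost_x(T_x)\leq\lambda+\eps$. Some $V_1$-node of $T_1$ has degree at least $1/(\lambda+\eps)$. Let $T_*$ be the star formed by the edges at this node, with centre in $V_1$. Then $L(T_*)\in\CC$ and $\cost_1(T_*)\leq\lambda+\eps$. Let $r$ be the largest number of nodes in any of these trees, and put
\[
\Lambda\coloneqq\Bigl(\frac{10}\eps\Bigr)^r,\qquad
\xi\coloneqq\frac{\eps}{100r^4\Lambda^2},\qquad
\gamma\coloneqq\frac{\xi\eps^2}{20},\qquad
\delta\coloneqq\frac{\eps^3}{12},\qquad
\zeta\coloneqq\frac{\delta^r}{2\cdot4^{r^2}}.
\]
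Let $\theta_0\coloneqq\eps^3/20$. Given $\theta_j$, let $\beta_j$ be provided by Lemma~\ref{lem:cheap} for $r,\eps,\zeta,\theta_j$, and let
\[
\kappa_j\coloneqq\frac{\zeta\beta_j^{r-1}}r,\qquad\qquad
\theta_{j+1}\coloneqq\frac{\kappa_j^r\,\theta_j^2\,\xi\eps^2}{100r^2}.
\]
Finally, let $J\coloneqq\lceil1/\gamma\rceil$, $\rho\coloneqq\theta_J$, and $M\coloneqq3r\Lambda^2/\rho$.

\textbf{Regions.} Let $(H,\mu)$ be as in the lemma, and write $V\coloneqq V(H)$ and $n\coloneqq\mu(V)$. If some vertex $b$ has $\mu(N(b))<\eps$, then $B=\{b\}$ and $h=-\one_{N[B]}$ are as desired, since $Q(h)\leq(2\eps)^2\leq\lambda$. So assume that there is no such vertex.

Let $\cod(u,v)\coloneqq\mu(N(u)\cap N(v))$, and note that $\sum_u\mu(u)\cod(u,v)\leq1$ for every $v$. The triples $(b,w,v)$ with $w,v\in N(b)$ have total weight at most $n$. Hence there is $j\in\{0,\dots,J-1\}$ such that those with $\theta_{j+1}\leq\cod(v,w)<\theta_j$ have total weight at most $\gamma n$. Fix this $j$, and write $\theta,\theta',\beta,\kappa$ for $\theta_j,\theta_{j+1},\beta_j,\kappa_j$.

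The \emph{region} of a vertex $w$ is $R(w)\coloneqq\{v:\cod(v,w)\geq\theta\}$. It has weight at most $1/\theta$, and $v\in R(w)$ if and only if $w\in R(v)$. Let $\cP(w)$ be the family given by Lemma~\ref{lem:cheap} for $R=R(w)$ and $S=N(w)$. For adjacent $b$ and $w$, partition $N(b)$ into
\begin{align*}
\In(b,w)&\coloneqq N(b)\cap R(w),\\
\Mid(b,w)&\coloneqq\{v\in N(b):\theta'\leq\cod(v,w)<\theta\},\\
\Out(b,w)&\coloneqq\{v\in N(b):\cod(v,w)<\theta'\}.
\end{align*}
By the choice of $j$,
\begin{equation}\label{eq:gap}
\sum_b\sum_{w\in N(b)}\mu(b)\mu(w)\,\mu(\Mid(b,w))\leq\gamma n.
\end{equation}
We measure the interaction of two sets by $\iota(X,Y)\coloneqq\mu(X\cap Y)+e(X,Y)$.

\begin{claim}\label{cl:spread}
For all $w,b'\in V$ and $Y\subseteq V$,
\begin{align}
\sum_{b\in N(w)}\mu(b)\,\iota(\Out(b,w),Y)&\leq2\theta'\mu(Y),\label{eq:s1}\\
\sum_{b\in N(w)}\ \sum_{u\in\Out(b,w)}\mu(b)\mu(u)\,\iota(R(u),Y)&\leq2\theta'\mu(Y)/\theta,\label{eq:s2}\\
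\sum_{b\in N(w)}\ \sum_{u\in\Out(b,w)}\mu(b)\mu(u)\cod(u,b')&\leq\theta'.\label{eq:s3}
\end{align}
\end{claim}

\begin{proof}
For each $u$, the vertices $b\in N(w)$ with $u\in\Out(b,w)$ have total weight less than $\theta'$. So every $\psi:V\to[0,\infty)$ satisfies
\[
\sum_{b\in N(w)}\ \sum_{u\in\Out(b,w)}\mu(b)\mu(u)\psi(u)\leq\theta'\sum_u\mu(u)\psi(u).
\]
Apply this to $\psi(u)=\one_Y(u)+\mu(N(u)\cap Y)$, to $\psi(u)=\iota(R(u),Y)$, and to $\psi(u)=\cod(u,b')$. The sum $\sum_u\mu(u)\psi(u)$ is at most $2\mu(Y)$, $2\mu(Y)/\theta$, and $1$, respectively. For the second bound, note that a vertex $v$ lies in $R(u)$ only if $u\in R(v)$, and $\mu(R(v))\leq1/\theta$.
\end{proof}

\textbf{Triples.} We use an extra symbol $*$ for vertices whose neighborhood has no second part. By convention, $\mu(*)=1$, $R(*)=\In(b,*)=\Mid(b,*)=\varnothing$, and $\Out(b,*)=N(b)$.

For each vertex $b$, order $N(b)$ by nonincreasing value of $\mu(\In(b,\cdot))$. If $X\subseteq N(b)$ and $\mu(X)\geq\eps$, the \emph{top} of $X$ is its shortest initial segment of weight at least $\eps$. The top has weight at most $2\eps$. A triple $(b,w_1,w_2)$ is a \emph{candidate} if $w_1$ is in the top of $N(b)$ and one of the following holds:
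\begin{itemize}
\item $\mu(N(b)\setminus R(w_1))\geq\eps$, and $w_2$ is in the top of $N(b)\setminus R(w_1)$;
\item $\mu(N(b)\setminus R(w_1))<\eps$, and $w_2=*$.
\end{itemize}
The candidates have total weight at least $\eps^2n$. A candidate is \emph{good} if it satisfies the following conditions for $i=1,2$, where conditions on $w_2$ are waived if $w_2=*$.
\begin{enumerate}[(G1)]
\item $\sum_{u\in N(b)}\mu(u)\,\mu\bigl((N(u)\cap N(b))\setminus R(u)\bigr)\leq\eps$.
\item $\cod(w_1,w_2)<\theta'$.
\item $\mu(R(w_1)\cap R(w_2))\leq\eps$.
\item $\mu(\Mid(b,w_i))\leq\xi$.
\item $\iota(\Out(b,w_i),R(w_i))\leq\xi$.
\item $b$ lies in a member of $\cP(w_i)$.
\end{enumerate}

\begin{claim}\label{cl:good}
The good triples have total weight at least $\eps^2n/2$.
\end{claim}

\begin{proof}
We bound the weight of the candidates that fail each condition. Once $b$ and one of $w_1,w_2$ are fixed, the possible values of the other have total weight at most $1$.

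Multiply the left side of (G1) by $\mu(b)$ and sum over $b$. This gives the sum of $\mu(u)\mu(v)\cod(u,v)$ over ordered pairs of adjacent vertices with $\cod(u,v)<\theta$, which is at most $\theta n$. So (G1) fails for weight at most $\theta n/\eps$.

A candidate failing (G2) has $w_2\in\Mid(b,w_1)$. By~\eqref{eq:gap}, (G2) fails for weight at most $\gamma n$, and (G4) fails for weight at most $2\gamma n/\xi$.

By~\eqref{eq:s2} with $Y=R(w_1)$, the candidates satisfying (G2) but not (G3) have weight at most $2\theta'n/(\theta^2\eps)$. By~\eqref{eq:s1} with $Y=R(w_i)$, (G5) fails for weight at most $4\theta'n/(\theta\xi)$. Finally, (G6) fails for weight at most $2\zeta n$.

By our choice of constants, these six bounds add up to at most $\frac7{20}\eps^2n$.
\end{proof}

For a good triple, let $x_i\coloneqq\mu(\In(b,w_i))$ and $Z\coloneqq\Out(b,w_1)\cap\Out(b,w_2)$. The next claim lets us charge the edges inside $Z$ to either of the two main parts of $N(b)$.

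\begin{claim}\label{cl:type}
For every good triple there is $x\in\{0,\eps,\dots,1\}$ such that
\begin{equation}\label{eq:type}
x_1^2+e(Z)\leq x^2+7\eps\qquad\text{and}\qquad x_2^2+e(Z)\leq(1-x)^2+7\eps.
\end{equation}
If $w_2=*$, we may take $x=1$.
\end{claim}

\begin{proof}
If $w_2=*$, then $x_2=0$ and $\mu(Z)<\eps$, so $x=1$ works. Suppose that $w_2\neq*$. If $u\in Z$ lies neither in the top of $N(b)$ nor in the top of $N(b)\setminus R(w_1)$, then $\mu(\In(b,u))\leq\min\{x_1,x_2\}$. The two tops together have weight at most $4\eps$, so (G1) gives
\[
e(Z)\leq\eps+\sum_{u\in Z}\mu(u)\,\mu(\In(b,u))\leq5\eps+\min\{x_1,x_2\}\,\mu(Z).
\]
Let $z\coloneqq1-x_1-x_2$. By (G3), we have $\mu(Z)\leq z+\eps$. Hence $x_iz\geq e(Z)-6\eps$ for $i=1,2$, and
\[
(x_i+z/2)^2\geq x_i^2+x_iz\geq x_i^2+e(Z)-6\eps.
\]
The numbers $x_1+z/2$ and $x_2+z/2$ lie in $[0,1]$ and have sum $1$. It remains to round the first to the nearest multiple of $\eps$, which changes each square by at most $\eps$.
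\end{proof}

The \emph{type} of a good triple is $*$ if $w_2=*$, and otherwise a value $x$ given by Claim~\ref{cl:type}. There are at most $2/\eps$ types. So by Claim~\ref{cl:good}, the set $\cA$ of good triples of some type has weight at least $\eps^3n/4=3\delta n$. Let $T\coloneqq T_x$ if this type is a number $x$. If it is $*$, let $T\coloneqq T_*$ and $x\coloneqq1$. In both cases, $\cost_x(T)\leq\lambda+\eps$ and all triples in $\cA$ satisfy~\eqref{eq:type}.

\textbf{Cells.} For $i\in\{1,2\}$, $w\in V$, and $P\in\cP(w)$, the triples of $\cA$ with $w_i=w$ and $b\in P$ form an \emph{$i$-cell}. By (G6), each triple of $\cA$ lies in one $1$-cell and, unless the type is $*$, in one $2$-cell. The \emph{local weight} of a triple in an $i$-cell is $\mu(b)\mu(w_{3-i})$. The triples of a cell with a given first entry $b$ have total local weight at most $\mu(b)$. Thus the cell has local weight at most $\mu(P)\leq1$.

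An $r$-tuple of triples from this cell is \emph{useful} if their first entries form a cheap tuple for $R(w)$ and are either pairwise adjacent or pairwise nonadjacent. Here equal vertices count as nonadjacent. Usefulness does not depend on the order of the tuple.

\begin{claim}\label{cl:clean}
There is a nonempty set $\cA'\subseteq\cA$ with the following property. For each $t\in\cA'$ and each cell containing $t$, the $(r-1)$-tuples from $\cA'$ that complete $t$ to a useful tuple of this cell have total local weight at least $\kappa$.
\end{claim}

\begin{proof}
First consider a subset $Y$ of a cell, of local weight at least $\delta\mu(P)$. By Ramsey's theorem, among any $4^r$ triples there are $r$ whose first entries are pairwise adjacent or pairwise nonadjacent. So $r$ independent samples from $Y$ have this property with probability at least $\binom{4^r}r^{-1}\geq4^{-r^2}$. Such tuples therefore have local weight at least $4^{-r^2}(\delta\mu(P))^r=2\zeta\mu(P)^r$. Discarding those that are not cheap, we see that
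\begin{equation}\label{eq:useful}
\text{the useful tuples in $Y^r$ have local weight at least $\zeta\mu(P)^r$.}
\end{equation}

Now start from $\cA$ and repeat the following step for as long as possible. If a remaining triple lies in a cell where its completions by remaining triples have local weight less than $\frac\zeta r\mu(P)^{r-1}$, delete the triple and charge it to this cell.

Let $Y$ be the set of triples charged to one cell. Count each useful tuple in $Y^r$ at an entry that was deleted first. This shows that these tuples have local weight less than $r\cdot\mu(P)\cdot\frac\zeta r\mu(P)^{r-1}$. By~\eqref{eq:useful}, $Y$ has local weight less than $\delta\mu(P)$.

Hence the deleted triples have total weight at most $2\sum_w\mu(w)\sum_{P\in\cP(w)}\delta\mu(P)\leq2\delta n$. The set $\cA'$ of remaining triples is thus nonempty, and it has the desired property because $\mu(P)\geq\beta$.
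\end{proof}

\textbf{Embedding the tree.} Root $T$ at a node $s_0\in V_1$; for $T_*$ this is the centre. Fix a triple $t_0\in\cA'$, and let $w_{s_0}$ be its second entry. A \emph{configuration} is built in steps, one for each node $s\neq s_0$, with parents treated before their children. If $e$ is the edge from $s$ to its parent $s'$, then step $s$ chooses
\[
b_e\in N(w_{s'})\qquad\text{and}\qquad w_s\in\Out(b_e,w_{s'}),
\]
except that $w_s=*$ if the type is $*$. This choice has weight $\mu(b_e)\mu(w_s)$, and the weight of a configuration is the product over its steps. The choices available in any step have total weight at most $1$.

Each edge $e=s_1s_2$, with $s_i\in V_i$, thereby receives a triple $(b_e,w_{s_1},w_{s_2})$. The \emph{entering triple} of a node is the triple of the edge to its parent, or $t_0$ for the root. A configuration is \emph{valid} if the following holds for every node $s\in V_i$ that has children: the entering triple of $s$, followed by the triples of the edges to its children in a fixed order, is the beginning of a useful tuple of an $i$-cell, with all entries in $\cA'$.

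Apply Claim~\ref{cl:clean} at each such node, from the root downwards. A node has at most $r-1$ children, and (G2) ensures that the triples so obtained are legal choices. The unused entries of a completion each range over local weight at most $1$, so the admissible choices at each node have weight at least $\kappa$. Hence the valid configurations have total weight at least $\kappa^r$.

The \emph{pieces} of a configuration are the sets
\[
R_s\coloneqq R(w_s)\quad(s\in V(T)),\qquad\qquad Z_e\coloneqq\Out(b_e,w_s)\cap\Out(b_e,w_{s'})\quad(e=ss'\in E(T)).
\]
There are at most $2r$ pieces, each of weight at most $1/\theta$.

\begin{claim}\label{cl:embed}
There is a valid configuration such that
\begin{enumerate}[\rm(a)]
\item $\iota(X,Y)\leq\xi$ for any two pieces $X,Y$ with different indices, and
\item the vertices $b_e$ are distinct, and $b_e,b_{e'}$ are nonadjacent whenever $e,e'$ have no common end.
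\end{enumerate}
\end{claim}

\begin{proof}
Step $s$ creates the two pieces $R_s$ and $Z_e$, where $e$ joins $s$ to its parent. In a valid configuration, this pair satisfies (a) by (G5). In any other pair, one piece $Y$ is determined before the step that creates the other piece $X$. Fix the earlier steps, and sum over this step using~\eqref{eq:s1} if $X=Z_e$ and~\eqref{eq:s2} if $X=R_s$. (If $w_s=*$, then $R_s$ is empty.) Every other step contributes a factor at most $1$. So the weighted sum of $\iota(X,Y)$ over all configurations is at most $2\theta'/\theta^2$. There are at most $2r^2$ pairs, so the valid configurations violating (a) have weight at most $4r^2\theta'/(\theta^2\xi)$.

For edges $e\neq e'$, the configurations with $b_e=b_{e'}$ have weight at most $\rho\leq\theta'$.

Now suppose that $e$ and $e'$ have no common end, so the type is not $*$. Say $e$ is at least as far from the root as $e'$, and let $s$ be the end of $e$ nearer to the root. Then $s\neq s_0$, and $e'$ is neither incident with $s$ nor below $s$. We may therefore order the steps so that $b_{e'}$ is chosen before step $s$. Given $w_s$ and $b_{e'}$, the choices of $b_e$ adjacent to $b_{e'}$ have weight $\cod(w_s,b_{e'})$. By~\eqref{eq:s3}, applied to step $s$, the configurations in which $b_e$ and $b_{e'}$ are adjacent have weight at most $\theta'$.

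Altogether, we have excluded weight at most $6r^2\theta'/(\theta^2\xi)$, which is less than $\kappa^r$.
\end{proof}

\textbf{The set $B$ and the function $h$.} Fix a configuration as in Claim~\ref{cl:embed}, and let $B\coloneqq\{b_e:e\in E(T)\}$. Then $|B|=|E(T)|$. For each node $s$, the vertices $b_e$ with $e\ni s$ are pairwise adjacent or pairwise nonadjacent, and there are no other edges inside $B$. So $H[B]$ is obtained from $L(T)$ by deleting, for some nodes $s$, all edges of the clique at $s$. As $T$ is a tree, the vertices of such a clique end up in different components. Every component of $H[B]$ is therefore isomorphic to an induced subgraph of $L(T)$, and $H[B]\in\CC$.

For a node $s$, let $b$ be the first entry of its entering triple. There is a function $h_s:V\to[-1,\Lambda]$, vanishing outside $R_s$, such that
\[
h_s=-1\ \text{ on }\In(b_e,w_s)\text{ for all }e\ni s,\qquad\text{and}\qquad Q(h_s)\leq\mu(\In(b,w_s))^2+\eps.
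\]
If $s$ has children, this comes from the useful tuple at $s$. Otherwise take $h_s\coloneqq-\one_{\In(b,w_s)}$. For an edge $e$, let $h_e\coloneqq-\one_{Z_e}$.

Group each edge with its end farther from the root, and apply~\eqref{eq:type} to the entering triple of each node. Since $|V(T)|\leq2|B|$, we obtain
\begin{equation}\label{eq:sum}
\sum_sQ(h_s)+\sum_eQ(h_e)\leq|V_1|x^2+|V_2|(1-x)^2+8\eps|V(T)|\leq(\lambda+17\eps)|B|.
\end{equation}
Let $h^\circ\coloneqq\sum_sh_s+\sum_eh_e$. By Claim~\ref{cl:embed}(a), the value $Q(h^\circ)$ exceeds the left side of~\eqref{eq:sum} by at most $4r^2\Lambda^2\xi$.

It remains to correct $h^\circ$ on a small set. Let $U$ be the union of $B$, of the sets $\Mid(b_e,w_s)$ for $e\ni s$, and of all pairwise intersections of pieces. By (G4) and Claim~\ref{cl:embed}(a),
\[
\mu(U)\leq r\rho+2r\xi+2r^2\xi\leq4r^2\xi.
\]
Define $h\coloneqq-1$ on $U$ and $h\coloneqq h^\circ$ elsewhere. A vertex outside $U$ lies in at most one piece, so $h$ takes values in $[-1,\Lambda]$. A neighbor of $b_e$ outside $U$ lies in $Z_e$, or in $\In(b_e,w_s)$ for an end $s$ of $e$. Hence $h=-1$ on $N[B]$. Also,
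\[
\sum_v\mu(v)h(v)^2\leq\Lambda^2\bigl(2r/\theta+\mu(U)\bigr)\leq M.
\]
Finally, $h-h^\circ$ vanishes outside $U$, and both $|h-h^\circ|$ and $|h+h^\circ|$ are at most $3r\Lambda$. By~\eqref{eq:basic},
\[
Q(h)-Q(h^\circ)=Q(h-h^\circ,h+h^\circ)\leq9r^2\Lambda^2\mu(U)\leq36r^4\Lambda^2\xi.
\]
Together with~\eqref{eq:sum}, this gives
\[
Q(h)\leq(\lambda+17\eps)|B|+40r^4\Lambda^2\xi\leq(\lambda+18\eps)|B|,
\]
and the lemma is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan. Partitioning into graphs with only small components. \emph{J. Combin. Theory Ser. B}, 87:231--243, 2003.

\bibitem{AKS} N.~Alon, J.~Kahn, and P.~D. Seymour. Large induced degenerate subgraphs. \emph{Graphs Combin.}, 3:203--211, 1987.

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3:801--808, 1990.

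\bibitem{Caro} Y.~Caro. New results on the independence number. Technical report, Tel Aviv University, 1979.

\bibitem{CH} Y.~Caro and A.~Hansberg. New approach to the $k$-independence number of a graph. \emph{Electron. J. Combin.}, 20(1), 2013. arXiv:1208.4734.

\bibitem{Davies} E.~Davies. Random independent sets and local sparsity. arXiv:2609.04654, 2026.

\bibitem{DDMNS} E.~Davies, A.~Dhawan, A.~Methuku, H.~Nguyen, and J.~Seo. Fractional colorings of $K_r$-free graphs with local demands. arXiv:2611.04297, 2026.

\bibitem{EF1} K.~Edwards and G.~Farr. Fragmentability of graphs. \emph{J. Combin. Theory Ser. B}, 82:30--37, 2001.

\bibitem{EF2} K.~Edwards and G.~Farr. Planarization and fragmentability of some classes of graphs. \emph{Discrete Math.}, 308:2396--2406, 2008.

\bibitem{EM} K.~Edwards and C.~McDiarmid. New upper bounds on harmonious colorings. \emph{J. Graph Theory}, 18:257--267, 1994.

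\bibitem{FLSUW} Z.~F\"uredi, F.~Lazebnik, \'A.~Seress, V.~A. Ustimenko, and A.~J. Woldar. Graphs of prescribed girth and bi-degree. \emph{J. Combin. Theory Ser. B}, 64:228--239, 1995.

\bibitem{HPT} P.~Haxell, O.~Pikhurko, and A.~Thomason. Maximum acyclic and fragmented sets in regular graphs. \emph{J. Graph Theory}, 57:149--156, 2008.

\bibitem{HST} P.~Haxell, T.~Szab\'o, and G.~Tardos. Bounded size components---partitions and transversals. \emph{J. Combin. Theory Ser. B}, 88:281--297, 2003.

\bibitem{JP} G.~Joret and R.~Petit. A Caro-Wei bound for induced linear forests in graphs. arXiv preprint, 2024.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{MaSt} A.~Martinsson and R.~Steiner. Random independent sets in triangle-free graphs. \emph{Forum Math. Sigma}, 13, 2025.

\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.}, 19:385--403, 2008.

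\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.

\bibitem{OAI} OpenAI. A logarithmic independence bound for clique-free graphs. Preprint, github.com/openai/math, 2026.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA 2012}, pages 373--387.

\bibitem{Shearer} J.~B. Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.}, 46:83--87, 1983.

\bibitem{Wei} V.~K. Wei. A lower bound on the stability number of a simple graph. Technical memorandum, Bell Laboratories, 1981.

\end{thebibliography}

\end{document}
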